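\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hg}{\widehat{\nabla}}
\newcommand{\hD}{\widehat{D}}

\title{On the Optimal Single-Pass Implementation of the\\ Matrix Exponentiated Gradient Algorithm\\ for Stochastic Low-Rank Matrix Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
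The Matrix Exponentiated Gradient (MEG) method is the standard algorithm for stochastic convex optimization over $n\times n$ positive semidefinite matrices of unit trace. It needs $n^2$ memory and a full eigen-decomposition per step. Garber and Kaplan showed that under strict complementarity, rank-$r$ decompositions of mini-batch gradients suffice, provided that the method starts close to an optimal solution.

We show that under the same condition the problem is, after an initial phase, no harder than its $r\times r$ version. Our algorithm starts from an arbitrary point, multiplies each stochastic gradient by at most $r$ vectors, and then discards it. After the initial phase it stores $O(nr)$ numbers and decomposes only $r\times r$ matrices. With $N$ samples of spectral-norm variance $\sigma^2$, it returns with high probability a rank-$r$ matrix whose error is $O(\sigma\sqrt{\log(2r)/N}+1/N)$. Under quadratic growth, which is automatic for $r=1$, the error is $O(r/N)$. Neither bound involves $n$, which enters only polylogarithmically in the length of the initial phase. Lower bounds show that both rates are optimal, even among algorithms with unlimited memory and time.
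\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic convex program
\begin{equation}\label{eq:P}
\min_{X\in\mS_n} f(X),\qquad \mS_n=\{X\in\mathbb{S}^n : X\succeq0,\ \Tr X=1\},
\end{equation}
where $\mathbb{S}^n$ is the space of real symmetric $n\times n$ matrices. The function $f$ is convex and differentiable, and $\|\nabla f(X)-\nabla f(Y)\|_2\le\beta\|X-Y\|_*$ on $\mS_n$, in the spectral and nuclear norms. It is accessed through an oracle which, at a point $X\in\mS_n$, draws a fresh matrix $\hg\in\mathbb{S}^n$ with
\begin{equation}\label{eq:oracle}
\E\hg=\nabla f(X),\qquad \|\hg\|_2\le G,\qquad \E\|\hg-\nabla f(X)\|_2^2\le\sigma^2 .
\end{equation}
Convex relaxations of matrix completion, phase retrieval and PCA have this form, and their solutions typically have rank $r\ll n$.

MEG \cite{TRW,NJLS} reaches error $O(G\sqrt{\log n/N})$ after $N$ samples, but it stores and decomposes a dense $n\times n$ matrix. When $f$ is linear, Oja's algorithm \cite{Oja} does far better computationally: it starts at random, keeps one vector, and touches each sample once. One would like to have this economy for every smooth convex $f$, without a loss in statistical accuracy.

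Garber and Kaplan \cite{GK} took a step in this direction, following a Euclidean result of Garber \cite{G20}. Under strict complementarity, their stochastic method needs one low-rank eigen-decomposition per step and $\tilde O(\varepsilon^{-2})$ samples for error $\varepsilon$. It has to be initialized in a ball around an optimal solution $X^*$, whose radius shrinks with the least positive eigenvalue of $X^*$, and no procedure for finding such a point is given. It also needs the exact rank of $X^*$. Finally, each step runs an iterative eigensolver on a mini-batch gradient, which must therefore be kept in memory.

We remove these requirements and determine the optimal rate. Our only structural assumption is the following.

\begin{assumption}[eigen-gap]\label{ass:gap}
For given $1\le r<n$ and $\delta>0$, some optimal solution $X^*$ satisfies $\lambda_{n-r}(\nabla f(X^*))-\lambda_n(\nabla f(X^*))\ge\delta$.
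\end{assumption}

For $r=\rank(X^*)$ this is the strict complementarity condition of \cite{GK}. We allow any larger $r$ as well. Thus the assumption holds for some pair $(r,\delta)$ whenever $\nabla f(X^*)$ is not a multiple of the identity. Some of our results use a second condition, with $f^*=f(X^*)$.

\begin{assumption}[quadratic growth]\label{ass:qg}
For all $X\in\mS_n$, $f(X)-f^*\ge\frac\delta2\|X-X^*\|_F^2$.
\end{assumption}

If the gap and growth constants differ, $\delta$ is the smaller one. We may assume $\beta\ge\delta$ and $\sigma\le2G$, and we write $L=\beta+G$ and $\kappa=L/\delta$.

We give a single-pass algorithm with the following guarantees. They hold from an arbitrary starting point, with probability $1-p$, once $N\ge \mathrm{poly}(r,\kappa)\log^4(nN/p)$.
\begin{itemize}
\item Under Assumption \ref{ass:gap}, the output has rank at most $r$ and error
\[
O\Big(\sigma\sqrt{\frac{\log(r/p)}{N}}+\frac{L\log(r/p)+G^2/\delta}{N}\Big).
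\]
\item Under Assumptions \ref{ass:gap} and \ref{ass:qg}, the error is $O\big(rG^2\log(1/p)/(\delta N)\big)$. For $r=1$ the second assumption follows from the first. So the $1/N$ rate of streaming PCA extends to all smooth convex objectives with a strictly complementary rank-one solution.
\item Each sample is multiplied by at most $r$ vectors. The memory is $O(n(r+\beta/\delta))$ during initialization. Afterwards it is $O(nr)$, the size of the output.
\end{itemize}
For $r\ge2$ we prove lower bounds of order $\sigma\sqrt{\log r/N}$ and $r\sigma^2/(\delta N)$, valid for all algorithms. The first rate is therefore minimax optimal for large $N$, and so is the second when $\sigma$ is of order $G$. The threshold on $N$ is a polynomial of high degree, and we do not claim that it is optimal.

The main observation concerns subspaces written as graphs over a fixed frame. In these coordinates, one linear update of an $n\times r$ matrix performs online gradient descent for all vectors of the subspace at once. The regret on $\mS_n$ then splits into the regret of an $r\times r$ learner and a subspace term, which the eigen-gap makes strongly convex.

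We know of no earlier method that converges globally on Problem \eqref{eq:P} at the optimal rate in a single pass, with memory linear in $n$ and independent of the accuracy. The rank-one sketches of \cite{AL,CDST} apply a matrix function to the sum of all past gradients, which has to be stored. Projection-free stochastic methods \cite{HL,GK19} run eigensolvers on stored gradient estimates. Sketching the iterate \cite{YUTC} saves memory for objectives of a particular composite form. Multistage mirror descent gives fast rates for low-rank recovery \cite{JKT}, using full decompositions. Oja's algorithm has sharp guarantees for linear objectives \cite{JJKNS,HNW}, and factorized stochastic gradient descent has local guarantees for matrix completion \cite{JKN}. Recent Frank--Wolfe-type methods converge linearly under quadratic growth \cite{G26,QWZ}, with exact gradients.

Several ingredients come from earlier work. Garber \cite{G19} used an eigen-gap and a warm start to obtain polylogarithmic regret for online PCA with a single vector. Separate updates for a basis and a small core appear in dynamical low-rank approximation \cite{KL}. We also use the averaging weights of \cite{LSB}, the Nystr\"om approximation \cite{TYUC}, Frank--Wolfe steps with truncation \cite{RSW}, and the analysis of Oja's algorithm in \cite{AL}.

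The remaining sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} collects preliminaries and explains the obstacles.
\item Section \ref{sec:method} presents the method and its basic inequality.
\item Section \ref{sec:tools} controls the core, the noise and the subspace.
\item Section \ref{sec:init} shows how to initialize from a cold start.
\item Section \ref{sec:main} proves the global convergence theorems.
\item Section \ref{sec:lower} proves the lower bounds.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Eigenvalues are ordered as $\lambda_1\ge\dots\ge\lambda_n$, and $\osc(A)=\lambda_1(A)-\lambda_n(A)$. We write $\ip AB=\Tr(A^\top B)$, and $A^\dagger$ is the pseudo-inverse. The letter $C$ and the $O(\cdot)$ notation stand for absolute constants. For $X\in\mS_n$ define
\[
D(X)=\nabla f(X)-\ip{\nabla f(X)}{X}I,\qquad h(X)=f(X)-f^*,
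\]
\[
g(X)=\ip{\nabla f(X)}{X-X^*},\qquad \Gamma(X)=\ip{\nabla f(X)}{X}-\lambda_n(\nabla f(X)).
\]
Let $D^*=D(X^*)$. Optimality gives $\ip{\nabla f(X^*)}{X^*}=\lambda_n(\nabla f(X^*))$. Hence $0\preceq D^*\preceq2GI$, $D^*X^*=0$, and $\delta\le2G$. By convexity,
\begin{equation}\label{eq:chain}
0\le\ip{D^*}{X}\le h(X)\le g(X)\le\Gamma(X)\le2G .
\end{equation}
Smoothness gives $f(Y)\le f(X)+\ip{\nabla f(X)}{Y-X}+\frac\beta2\|Y-X\|_*^2$ on $\mS_n$.

\subsection{The Matrix Exponentiated Gradient algorithm and the variation of the gradient}

We apply MEG only in dimension $r$, through the following standard bound.

\begin{lemma}\label{lem:meg}
Let $\Lambda_s\in\mathbb{S}^r$ and $H_t=\sum_{s\le t}\Lambda_s$. Let $\eta_1\ge\eta_2\ge\dots>0$ satisfy $\eta_s\|\Lambda_s\|_2\le1$ for $s\le t$. Put $S_s=e^{-\eta_sH_{s-1}}/\Tr e^{-\eta_sH_{s-1}}$. Then for all $S\in\mS_r$,
\[
\sum_{s\le t}\ip{\Lambda_s}{S_s-S}\le\frac{\log r}{\eta_t}+\sum_{s\le t}\eta_s\ip{S_s}{\Lambda_s^2}.
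\]
\end{lemma}

\begin{proof}
The quantity $\Phi_\eta(H)=\eta^{-1}\log(r^{-1}\Tr e^{-\eta H})$ is the logarithm of a power mean, so it is non-decreasing in $\eta$. The Golden--Thompson inequality and $e^x\le1+x+x^2$ for $x\le1$ give
\[
\Phi_{\eta_s}(H_s)\le\Phi_{\eta_s}(H_{s-1})-\ip{S_s}{\Lambda_s}+\eta_s\ip{S_s}{\Lambda_s^2}.
\]
Sum over $s$, and use $\Phi_{\eta_1}(0)=0$ and $\Phi_{\eta_t}(H_t)\ge-\ip{H_t}{S}-\eta_t^{-1}\log r$.
\end{proof}

The next lemma controls the gradient through $g(X)$. It requires smoothness only on $\mS_n$.

\begin{lemma}\label{lem:dev}
For $X\in\mS_n$ and $\Delta=\nabla f(X)-\nabla f(X^*)$,
\[
\osc(\Delta)\le4\sqrt{\beta g(X)},\qquad \|D(X)-D^*\|_2^2\le18L\,g(X).
\]
\end{lemma}

\begin{proof}
Let $b=\ip{\Delta}{X-X^*}$. Then $0\le b\le\min\{g(X),4\beta\}$. Take $Y,Y'\in\mS_n$ and $\theta\in(0,1]$. Bound $f(X^*+\theta(Y-X^*))$ from above by smoothness at $X^*$ and from below by convexity at $X$. This gives
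\[
\theta\ip{\Delta}{Y-X^*}\le f(X^*)-f(X)-\ip{\nabla f(X)}{X^*-X}+2\beta\theta^2 .
\]
Add the same inequality with $X,X^*$ exchanged and with $Y'$ in place of $Y$. The result is $\theta(\ip{\Delta}{Y-Y'}+b)\le b+4\beta\theta^2$. Maximizing over $Y,Y'$ gives $\osc(\Delta)\le b/\theta+4\beta\theta$. Optimizing over $\theta$ gives $\osc(\Delta)\le4\sqrt{\beta b}$.

Next, $D(X)-D^*=\Delta-\ip{\Delta}{X}I-\ip{D^*}{X}I$. By \eqref{eq:chain}, its norm is at most $4\sqrt{\beta g(X)}+\sqrt{2Gg(X)}$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The challenge of single-pass low-rank updates}

The analysis in \cite{GK} shows that every truncated MEG step is close to the exact one. For this, every gradient estimate must be close to $\nabla f(X^*)$, which forces both the mini-batches and the warm start. A single sample has no such property, and one product with it does not reveal its eigenvectors. Moreover, the usual output of a stochastic method is an average of the iterates, which has high rank.

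We therefore do not approximate the exact step. The following observation is only motivation. If $\log X=V(\log S)V^\top-\mu(I-VV^\top)$ with $\mu$ large, then to first order an MEG step with step-size $\eta$ makes an MEG step on the core $S$. It also moves the frame $V$ by $-(\eta/\mu)(I-VV^\top)\hg V$. This suggests giving the core and the subspace separate updates, each linear in the sample and each with its own step-size.

\section{The Split MEG Method with Low-Rank Updates}\label{sec:method}

Fix $V\in\R^{n\times r}$ with orthonormal columns and let $P=I-VV^\top$. A pair $(Z,S)$, with $Z\in\R^{n\times r}$, $V^\top Z=0$ and $S\in\mS_r$, represents the feasible point
\[
X=\frac{WSW^\top}{\nu},\qquad W=V+Z,\qquad \nu=\ip{S}{W^\top W}=1+\ip{S}{Z^\top Z}.
\]
Algorithm \ref{alg:split} works with such pairs. Its parameters are
\[
w_t=t+t_0,\qquad \gamma_t=\frac{16}{\delta w_t},\qquad a_t=\min\Big\{\frac1{640L},\frac{\sqrt{\log 2r}}{\sigma\sqrt{w_t}}\Big\},\qquad \eta_t=\frac{a_t}{w_t}.
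\]
Option I is the MEG update. Option II, a Euclidean projected step, is used only under Assumption \ref{ass:qg}.

\begin{algorithm}[h]
\caption{Split Matrix Exponentiated Gradient}\label{alg:split}
\begin{algorithmic}
\STATE \textbf{Input:} frame $V$, positive integers $T,t_0$
\STATE $Z_1=0$, $S_1=I/r$, $K=0$
\FOR{$t=1,\dots,T$}
\STATE $W_t=V+Z_t$, \ $\nu_t=\ip{S_t}{W_t^\top W_t}$, \ $X_t=W_tS_tW_t^\top/\nu_t$ (kept in factored form)
\STATE draw $\hg_t$ at $X_t$; with $\hD_t=\hg_t-\ip{\hg_t}{X_t}I$, compute $\hD_tW_t$ and $M_t=W_t^\top\hD_tW_t$
\STATE $Z_{t+1}=Z_t-\gamma_tP\hD_tW_t$
\STATE Option I: $S_{t+1}=\exp(-\eta_{t+1}\sum_{s\le t}w_sM_s)$, normalized to unit trace
\STATE Option II: $S_{t+1}=$ Euclidean projection of $S_t-\frac{96}{\delta t}M_t$ onto $\mS_r$
\STATE $K\leftarrow K+w_tW_tS_t/\nu_t$
\ENDFOR
\RETURN $\widetilde X=K(V^\top K)^\dagger K^\top$, normalized to unit trace
\end{algorithmic}
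\end{algorithm}

Since $\ip{\hg_t}{X_t}=\ip{W_t^\top\hg_tW_t}{S_t}/\nu_t$, the sample is used only in the product $\hg_tW_t$. The rest of an iteration takes $O(nr^2)$ operations and one $r\times r$ eigen-decomposition. The memory is $O(nr)$.

\subsection{The basic inequality}

Throughout, $\zeta=2^{-17}/(r\kappa)$.

\begin{definition}
The frame $V$ is \emph{admissible} if $PD^*P\succeq\frac\delta2P$ and $\|PD^*V\|_2\le\delta\sqrt\zeta/8$.
\end{definition}

Until the end of Section \ref{sec:tools}, $V$ is admissible. Section \ref{sec:init} constructs such a frame.

\begin{lemma}\label{lem:ref}
There is a matrix $Z^*$ with $V^\top Z^*=0$ and $\|Z^*\|_2\le\sqrt\zeta/4$ such that $W^*=V+Z^*$ satisfies
\[
PD^*W^*=0,\qquad X^*=W^*\Sigma W^{*\top},\quad\text{where }\Sigma=V^\top X^*V .
\]
Moreover, $\Sigma=S^*/\nu^*$ with $S^*\in\mS_r$ and $\nu^*=1+\ip{S^*}{Z^{*\top}Z^*}$.
\end{lemma}

\begin{proof}
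Take $Z^*=-(PD^*P)^\dagger PD^*V$. The norm bound and $PD^*W^*=0$ follow from admissibility. If $x$ is in the range of $X^*$, then $D^*x=0$. So $PD^*Px=-PD^*VV^\top x$, which means $Px=Z^*V^\top x$ and $x=W^*V^\top x$. This gives the formula for $X^*$. The last claim follows from $\Tr X^*=1$.
\end{proof}

Put
\[
E_t=Z_t-Z^*,\qquad q_t=\Tr(E_t\Sigma E_t^\top),\qquad g_t=g(X_t),\qquad D_t=D(X_t).
\]
Conditionally on the past, $\hD_t$ has mean $D_t$, and $\|\hD_t\|_2\le2G$. By Lemma \ref{lem:ref}, $q_1\le\zeta/16$ and $\|E_1\|_F^2=\|Z^*\|_F^2\le1/64$.

Call an index $t$ \emph{regular} if $\|E_t\|_F\le\frac14$ and $q_t\le\frac1{72\kappa}$. Let $\tau$ be the first index that is not regular. The event $\{t<\tau\}$ is determined before $\hg_t$ is drawn. For regular $t$,
\begin{equation}\label{eq:reg}
\|Z_t\|_F\le\tfrac12,\qquad \nu_t\le\|W_t\|_2^2\le\tfrac54,\qquad \|W_t\|_F^2\le\tfrac54r,\qquad \|M_t\|_2\le\tfrac52G .
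\end{equation}
Define the regret of the core and the noise terms by
\[
R_t=\sum_{s\le t}w_s\ip{M_s}{S_s-S^*},\qquad
\xi_s=\ip{\nabla f(X_s)-\hg_s}{(1-q_s)X_s-X^*+E_s\Sigma E_s^\top}.
\]
The $\xi_s$ are martingale differences.

\begin{lemma}\label{lem:basic}
For every $t<\tau$,
\[
\sum_{s\le t}w_s\Big(\frac34g_s+\frac\delta8q_s\Big)+\frac\delta{16}w_t^2q_{t+1}\le\frac\delta{16}t_0^2q_1+\frac{80G^2t}\delta+\frac{R_t}{\nu^*}+\sum_{s\le t}w_s\xi_s .
\]
\end{lemma}

\begin{proof}
Fix $s\le t$. Since $W^*=W_s-E_s$, Lemma \ref{lem:ref} gives
\[
Q_s:=X^*-E_s\Sigma E_s^\top=W_s\Sigma W_s^\top-E_s\Sigma W_s^\top-W_s\Sigma E_s^\top .
\]
We have $g_s=-\ip{D_s}{X^*}$. Also $\xi_s=\ip{\hD_s-D_s}{Q_s}$, because $\Tr Q_s=1-q_s$. Hence
\begin{equation}\label{eq:split}
g_s=-\ip{M_s}{\Sigma}+2\ip{E_s\Sigma}{\hD_sW_s}-\ip{D_s}{E_s\Sigma E_s^\top}+\xi_s .
\end{equation}
We treat the first three terms in turn.

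First, $\ip{M_s}{S_s}=\nu_s\ip{\hD_s}{X_s}=0$. So $-\ip{M_s}{\Sigma}=\ip{M_s}{S_s-S^*}/\nu^*$.

Second, the update of $Z$, the identity $PE_s=E_s$, \eqref{eq:reg} and $\Tr\Sigma\le1$ give
\[
q_{s+1}\le q_s-2\gamma_s\ip{E_s\Sigma}{\hD_sW_s}+5G^2\gamma_s^2 .
\]
Therefore $2w_s\ip{E_s\Sigma}{\hD_sW_s}\le\frac\delta{16}w_s^2(q_s-q_{s+1})+80G^2/\delta$.

Third, admissibility, Lemma \ref{lem:dev} and $q_s\le1/(72\kappa)$ give
\[
\ip{D_s}{E_s\Sigma E_s^\top}\ge\frac\delta2q_s-\sqrt{18Lg_s}\,q_s\ge\frac\delta2q_s-\frac{g_s}4-18Lq_s^2\ge\frac\delta4q_s-\frac{g_s}4 .
\]
Multiply \eqref{eq:split} by $w_s$ and substitute these three estimates. Half of the term $\frac\delta4w_sq_s$ is used in $\frac\delta{16}w_s^2q_s-\frac\delta8w_sq_s\le\frac\delta{16}w_{s-1}^2q_s$. The sum over $s$ then telescopes.
\end{proof}

The proof does not need $X_s$ to be close to $X^*$, nor $D_s$ to be close to $D^*$. The deviation of the gradient is paid for by $g_s$ itself.

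\section{Provable Bounds on the Core, the Noise and the Subspace}\label{sec:tools}

Let $U_t=\sum_{s\le t}w_sg_s$. For $p'\in(0,1/8]$ and $\ell=\log(r/p')$, define
\[
\mE_t(p')=\begin{cases}
\sigma w_t^{3/2}\sqrt\ell+(L\ell+G^2/\delta)\,w_t&\text{for Option I},\\[2pt]
\dfrac{rG^2}\delta\big(w_t\log(1/p')+t_0\log(eT)\big)&\text{for Option II}.
\end{cases}
\]

\begin{lemma}\label{lem:core}
Fix $t\le T$ and $p'\in(0,1/8]$. With probability at least $1-2p'$, either $\tau\le t$ or
\begin{equation}\label{eq:core}
U_t+\delta w_t^2q_{t+1}\le\delta t_0^2q_1+C\mE_t(p').
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic} and $\nu^*\ge1$, it suffices to show that on $\{t<\tau\}$,
\begin{equation}\label{eq:goal}
\max\{R_t,0\}+\sum_{s\le t}w_s\xi_s\le\sum_{s\le t}w_s\Big(\frac14g_s+\frac\delta8q_s\Big)+C\mE_t(p').
\end{equation}
Put $e_s=\|\hg_s-\nabla f(X_s)\|_2\le2G$ and $d_s=\|X_s-X^*\|_*+2q_s$. Then $|\xi_s|\le e_sd_s$, and $d_s\le17/8$ for regular $s$. Fix $0<\lambda\le1/(5Gw_t)$. For $s\le t$ with $s<\tau$, the inequality $e^x\le1+x+x^2$ bounds the conditional expectation of $e^{\lambda w_s\xi_s}$ by $\exp(\lambda^2\sigma^2w_s^2d_s^2)$. Apply Markov's inequality to the resulting stopped supermartingale. Outside an event of probability $p'$, on $\{t<\tau\}$,
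\begin{equation}\label{eq:mart}
\sum_{s\le t}w_s\xi_s\le\lambda\sigma^2\sum_{s\le t}w_s^2d_s^2+\frac{\log(1/p')}\lambda .
\end{equation}

\emph{Option I.} Take $\lambda=\min\{1/(5Gw_t),\sqrt\ell/(\sigma w_t^{3/2})\}$. Then the right side of \eqref{eq:mart} is $O(\mE_t(p'))$.

Apply Lemma \ref{lem:meg} with $\Lambda_s=w_sM_s$. Its hypothesis holds by \eqref{eq:reg}, and
\[
R_t\le\frac{w_t\log r}{a_t}+\sum_{s\le t}a_sw_s\ip{S_s}{M_s^2}.
\]
The first term is $O(\mE_t(p'))$. For the second, $\ip{S_s}{M_s^2}\le\|W_s\|_2^2\nu_s\ip{X_s}{\hD_s^2}\le2\ip{X_s}{\hD_s^2}$. The shift $c=\ip{\hg_s}{X_s}$ minimizes $\ip{X_s}{(\hg_s-cI)^2}$, so $\ip{X_s}{\hD_s^2}\le2\ip{X_s}{D_s^2}+2e_s^2$. By \eqref{eq:chain} and Lemma \ref{lem:dev},
\[
\ip{X_s}{D_s^2}\le2\ip{X_s}{D^{*2}}+2\|D_s-D^*\|_2^2\le4Gg_s+36Lg_s\le40Lg_s .
\]
Thus $a_sw_s\ip{S_s}{M_s^2}\le\frac14w_sg_s+4a_sw_se_s^2$.

The variables $4a_sw_se_s^2$ lie in $[0,Gw_t]$, and their conditional means are at most $4\sigma\sqrt{w_t\log2r}$. By the Chernoff bound, outside an event of probability $p'$ their sum is at most $8\sigma w_t^{3/2}\sqrt{\log2r}+Gw_t\log(1/p')$. This proves \eqref{eq:goal}.

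\emph{Option II.} Assumption \ref{ass:qg} gives $\|X_s-X^*\|_F^2\le2g_s/\delta$. Put $y_s=g_s/8+\delta q_s/16$. Since $\rank(X_s-X^*)\le2r$ and $q_s\le1/16$,
\[
d_s^2\le8rg_s/\delta+q_s/2\le64ry_s/\delta .
\]
Take $\lambda=\delta/(256rG^2w_t)$ and use $\sigma\le2G$. The right side of \eqref{eq:mart} is then at most $\sum_sw_sy_s+O(\mE_t(p'))$.

Next we compare the cores. We have $S_s-S^*=\nu_sV^\top(X_s-X^*)V+(\nu_s-\nu^*)\Sigma$, and
\[
|\nu_s-\nu^*|\le|\ip{S_s-S^*}{Z_s^\top Z_s}|+|\Tr(E_sS^*(Z_s+Z^*)^\top)|\le\tfrac14\|S_s-S^*\|_F+\sqrt{q_s}.
\]
Here we used $\|Z_s\|_F\le\frac12$, $\|Z^*\|_2\le\frac14$ and $\nu^*\le\frac{17}{16}$. Hence $\frac34\|S_s-S^*\|_F\le\frac54\|X_s-X^*\|_F+\sqrt{q_s}$, and so
\[
\|S_s-S^*\|_F^2\le12g_s/\delta+4q_s\le96y_s/\delta .
\]
The projection is non-expansive, so
\[
\ip{M_s}{S_s-S^*}\le\frac{\delta s}{192}\big(\|S_s-S^*\|_F^2-\|S_{s+1}-S^*\|_F^2\big)+\frac{48}{\delta s}\|M_s\|_F^2 .
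\]
Multiply by $w_s$ and sum. Using $sw_s-(s-1)w_{s-1}\le2w_s$ and \eqref{eq:reg},
\[
R_t\le\frac\delta{96}\sum_{s\le t}w_s\|S_s-S^*\|_F^2+\frac{300rG^2}\delta\sum_{s\le t}\frac{w_s}s\le\sum_{s\le t}w_sy_s+O(\mE_t(p')).
\]
Adding the two bounds proves \eqref{eq:goal}.
\end{proof}

The quantity $q_t$ measures the subspace only in directions that carry mass in $X^*$. We must also exclude a drift in the other directions. This is possible because a small regret keeps the gradients near $\nabla f(X^*)$ on average.

\begin{lemma}\label{lem:stable}
Let $p\in(0,1/2]$, $T\le N$ and $t_0=\lceil C_0r^2\kappa^4\log(rN/p)\rceil$, for a sufficiently large absolute constant $C_0$. With probability at least $1-p/2$, we have $\tau>T$, and for all $t\le T$,
\begin{equation}\label{eq:crude}
U_t+\delta w_t^2q_{t+1}\le\zeta\delta\sqrt{t_0}\,w_t^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:core} to every $t\le T$ with $p'=p/(8T)$. Write $\bar\ell=\log(rN/p)$. For both options,
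\[
\mE_t(p')=O\big(Gw_t^{3/2}\sqrt{\bar\ell}+r\kappa Lw_t\bar\ell\big).
\]
For large $C_0$, the term $C\mE_t(p')$ is therefore at most half the right side of \eqref{eq:crude}. So is $\delta t_0^2q_1$. Thus, outside an event of probability $p/4$, \eqref{eq:crude} holds for all $t\le T$ with $t<\tau$.

Let $s<\tau$. Using $PD^*W^*=0$, admissibility and Lemma \ref{lem:dev},
\begin{align*}
\ip{E_s}{D_sW_s}&=\ip{E_s}{D^*E_s}+\ip{E_s}{(D_s-D^*)W_s}\\
&\ge\frac\delta2\|E_s\|_F^2-\sqrt{18Lg_s}\,\|W_s\|_F\|E_s\|_F\ \ge\ -\frac{45}4r\kappa g_s .
\end{align*}
With $\xi_s'=\ip{E_s}{(D_s-\hD_s)W_s}$, the update of $Z$ gives
\begin{equation}\label{eq:frob}
\|E_{s+1}\|_F^2\le\|E_s\|_F^2+23r\kappa\gamma_sg_s+2\gamma_s\xi'_s+5rG^2\gamma_s^2 .
\end{equation}
We have $\sum_s\gamma_s^2\le256/(\delta^2t_0)$, and the martingale differences $\xi'_s$ satisfy $|\xi_s'|\le\frac32G\sqrt r$. For large $C_0$ it follows that $\sum_s5rG^2\gamma_s^2\le1/64$. By the maximal Azuma inequality, outside an event of probability $p/4$, also $\sum_{s\le t}2\gamma_s\xi_s'\le1/64$ for all $t\le T$ with $t<\tau$.

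Exclude both events and argue by induction. The index $1$ is regular. Suppose that $1,\dots,t$ are regular, with $t\le T$. Then \eqref{eq:crude} gives $q_{t+1}\le\zeta\le1/(72\kappa)$. Summation by parts and \eqref{eq:crude} give
\[
\sum_{s\le t}\frac{g_s}{w_s}=\frac{U_t}{w_t^2}+\sum_{s<t}U_s\Big(\frac1{w_s^2}-\frac1{w_{s+1}^2}\Big)\le\zeta\delta+2\zeta\delta\sqrt{t_0}\sum_{s\ge1}w_s^{-3/2}\le5\zeta\delta .
\]
Hence $\sum_{s\le t}23r\kappa\gamma_sg_s\le1840\,r\kappa\zeta\le1/64$. Summing \eqref{eq:frob} yields $\|E_{t+1}\|_F^2\le4/64$, so $t+1$ is regular.
\end{proof}

The average $\bar X=\sum_{t\le T}w_tX_t/\sum_{t\le T}w_t$ may have high rank, and it is never formed. The next lemma shows that the sketch $K$ is enough.

\begin{lemma}\label{lem:output}
The output $\widetilde X$ lies in $\mS_n$ and has rank at most $r$. If $h(\bar X)\le\delta^2/(64\beta)$, then $h(\widetilde X)\le3h(\bar X)$.
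\end{lemma}

\begin{proof}
Since $X_tV=W_tS_t/\nu_t$, the matrix $K$ is a positive multiple of $\bar XV$. So $\widetilde X$ is the normalization of $\bar X^{1/2}\Pi\bar X^{1/2}$, where $\Pi$ projects onto the range of $\bar X^{1/2}V$. This matrix is non-zero because $\Tr(V^\top\bar XV)>0$, and the first claim follows.

Let $B=\bar X^{1/2}(I-\Pi)\bar X^{1/2}\succeq0$ and $m=\Tr B$. If $m=0$ then $\widetilde X=\bar X$, so assume $m>0$. Since $BV=0$ and $B\preceq\bar X$,
\[
\tfrac\delta2m\le\ip{D^*}{B}\le\ip{D^*}{\bar X}\le h(\bar X).
\]
In particular $m\le1/2$. Put $\theta=m/(1-m)\le2m$. Then $\widetilde X=\bar X-\theta(B/m-\bar X)$, and the reflected point $X'=\bar X+\theta(B/m-\bar X)$ lies in $\mS_n$. Smoothness at $\bar X$ gives $f(\widetilde X)+f(X')\le2f(\bar X)+4\beta\theta^2$. As $f(X')\ge f^*$,
\[
h(\widetilde X)\le2h(\bar X)+64\beta h(\bar X)^2/\delta^2\le3h(\bar X).\qedhere
\]
\end{proof}

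\section{Provable Initialization from a Cold Start}\label{sec:init}

To find an admissible frame we solve Problem \eqref{eq:P} to a fixed accuracy, and then compute approximate eigenvectors of the gradient. Both stages use the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:oja}
Let $X\in\mS_n$, $\rho\in(0,G]$ and $p'\in(0,1/2]$. Let $\mathcal U\ne\{0\}$ be the orthogonal complement of at most $r$ stored orthonormal vectors. With $O((G/\rho)^2\log^3(n/p'))$ samples at $X$ and $O(n)$ extra memory, one can find a unit vector $u\in\mathcal U$ which, with probability at least $1-p'$, minimizes $u^\top\nabla f(X)u$ over unit vectors of $\mathcal U$ up to an additive error $\rho$. Each sample is multiplied by one vector.
\end{lemma}

Within the same budget, Hoeffding's inequality gives estimates of $u^\top\nabla f(X)u$ and $\ip{\nabla f(X)}{X}$ to accuracy $\rho/2$. For the latter, we average $v^\top\hg v$, where $v$ is an eigenvector of $X$ drawn with probability equal to its eigenvalue. Set
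\[
\rho=\frac{\zeta\delta^2}{6400L},\qquad k=r+\Big\lceil\frac{192\beta}\delta\Big\rceil,\qquad J=\Big\lceil\frac{36\beta}\rho\log\Big(1+\frac G{3\rho}\Big)\Big\rceil+1 .
\]

\begin{algorithm}[h]
\caption{Initialization}\label{alg:init}
\begin{algorithmic}
\STATE $X=$ any rank-one point of $\mS_n$
\FOR{at most $J$ rounds}
\STATE find a unit $u$ with $u^\top\nabla f(X)u\le\lambda_n(\nabla f(X))+\rho$
\STATE find $\hat c$ within $\rho$ of $c=\ip{\nabla f(X)}{X-uu^\top}$; if $\hat c\le4\rho$, leave the loop
\STATE if $\rank X=k$, let $(\lambda,v)$ be the eigenpair of $X$ with least positive eigenvalue; else $\lambda=0$
\STATE $X\leftarrow(1-\alpha)\dfrac{X-\lambda vv^\top}{1-\lambda}+\alpha uu^\top$, where $\alpha=\min\{1,\hat c/(16\beta)\}$
\ENDFOR
\FOR{$j=1,\dots,r$}
\STATE find $v_j$ by Lemma \ref{lem:oja} at $X$, with $\mathcal U=\{v_1,\dots,v_{j-1}\}^\perp$ and accuracy $\rho/r$
\ENDFOR
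\RETURN $V=[v_1,\dots,v_r]$
\end{algorithmic}
\end{algorithm}

The matrix $X$ always has rank at most $k$, and it is stored through its eigen-decomposition.

\begin{lemma}\label{lem:fw}
If all estimates have the stated accuracy, the first loop of Algorithm \ref{alg:init} ends at a point with $\Gamma(X)\le6\rho$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma(X)$ and $h=h(X)$. We have $\Gamma-\rho\le c\le\Gamma$, so $\hat c\le4\rho$ implies $\Gamma\le6\rho$. Otherwise $c\ge\frac34\hat c$ and $\Gamma\le\frac32\hat c$, and we show that the step makes progress.

If $\rank X=k$, von Neumann's trace inequality and Assumption \ref{ass:gap} give
\[
\Gamma\ge\ip{D^*}{X}\ge\delta\sum_{j>r}\lambda_j(X)\ge192\beta\lambda .
\]
Also $\lambda\le1/k\le1/192$. So in all cases $\lambda\le\alpha/8$ and $\lambda/(1-\lambda)\le\alpha/7$. The new point $X_+$ satisfies
\[
X_+-X=(1-\alpha)\frac\lambda{1-\lambda}(X-vv^\top)+\alpha(uu^\top-X).
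\]
Hence $\ip{\nabla f(X)}{X_+-X}\le\alpha\Gamma/7-\alpha c\le-\alpha\hat c/2$ and $\|X_+-X\|_*\le16\alpha/7$. Since $\beta\alpha\le\hat c/16$, smoothness gives $h(X_+)\le h-\alpha\hat c/3$.

Finally, $\alpha\ge\rho/(4\beta)$ and $\hat c\ge\max\{4\rho,2h/3\}\ge2\rho+h/3$. Therefore
\[
h(X_+)+6\rho\le\Big(1-\frac\rho{36\beta}\Big)(h+6\rho).
\]
As $0\le h\le2G$, this can happen at most $J-1$ times.
\end{proof}

\begin{lemma}\label{lem:init}
Let $p\in(0,1/2]$. Algorithm \ref{alg:init} can be run with $O(r^5\kappa^9\log^4(n\kappa/p))$ samples and $O(nk)$ memory, so that $V$ is admissible with probability at least $1-p/4$.
\end{lemma}

\begin{proof}
Give each of the $O(J+r)$ estimates an equal share of the failure probability. We have $G/\rho=O(r\kappa^3)$ and $J=O(r\kappa^3\log(2r\kappa))$. So the first loop uses $O(r^3\kappa^9\log^4(n\kappa/p))$ samples, and the second uses $O(r^5\kappa^6\log^3(n/p))$. Suppose that all estimates are accurate.

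Let $A=\nabla f(X)$ at the final point, with eigenvalues $\mu_1\le\dots\le\mu_n$. By the Courant--Fischer theorem, $v_j^\top Av_j\le\mu_j+\rho/r$. Hence
\begin{equation}\label{eq:trace}
\Tr(V^\top AV)\le\mu_1+\dots+\mu_r+\rho .
\end{equation}
Let $x$ and $y$ be unit vectors in the ranges of $V$ and $P$. Ky Fan's minimum principle for the frame $[V,y]$, together with \eqref{eq:trace}, gives $y^\top Ay\ge\mu_{r+1}-\rho$.

Let $\mu$ be the least eigenvalue of the compression of $A$ to the plane spanned by $x,y$. Take an orthonormal basis of the range of $V$ that contains $x$, and replace $x$ by the eigenvector belonging to $\mu$. Ky Fan's principle and \eqref{eq:trace} give $x^\top Ax-\mu\le\rho$. So
\[
(y^\top Ax)^2=(x^\top Ax-\mu)(y^\top Ay-\mu)\le2G\rho .
\]

By Lemmas \ref{lem:dev} and \ref{lem:fw}, $A=D^*+c'I+\Delta'$ for a scalar $c'$ and a matrix $\Delta'$ with $\|\Delta'\|_2\le2\sqrt{6\beta\rho}\le\delta\sqrt\zeta/16$. Weyl's inequality and Assumption \ref{ass:gap} now give
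\[
y^\top D^*y\ge\delta-2\|\Delta'\|_2-\rho\ge\delta/2,\qquad
|y^\top D^*x|\le\sqrt{2G\rho}+\|\Delta'\|_2\le\delta\sqrt\zeta/8.\qedhere
\]
\end{proof}

\section{Provable Global Convergence with Stochastic Updates}\label{sec:main}

The complete method takes a budget $N$ and a failure probability $p\in(0,1/2]$. It runs Algorithm \ref{alg:init}, and then Algorithm \ref{alg:split} with $T=\lfloor N/2\rfloor$ and with $t_0$ as in Lemma \ref{lem:stable}. We require
\begin{equation}\label{eq:N}
N\ge C_1r^5\kappa^9\log^4(nN/p),
\end{equation}
where $C_1$ is a sufficiently large absolute constant. Then the initialization uses at most $N/2$ samples, and $T\ge t_0^2$.

Each sample is used in one product with at most $r$ vectors. The other arithmetic is $O(nr^2)$ per sample, after amortizing the $O(nk^2)$ cost of a round of Algorithm \ref{alg:init} over its samples. The memory is $O(n(r+\beta/\delta))$ in Algorithm \ref{alg:init} and $O(nr)$ in Algorithm \ref{alg:split}.

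\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass:gap} and \eqref{eq:N} hold. With Option I, the method uses at most $N$ samples and returns $\widetilde X\in\mS_n$ of rank at most $r$. With probability at least $1-p$,
\[
f(\widetilde X)-f^*\le C\Big(\sigma\sqrt{\frac{\log(r/p)}N}+\frac{(\beta+G)\log(r/p)+G^2/\delta}N\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:fast}
Suppose that Assumption \ref{ass:qg} holds as well. With Option II and the same resources, with probability at least $1-p$,
\[
f(\widetilde X)-f^*\le C\,\frac{rG^2\log(1/p)}{\delta N}.
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:fast}]
By Lemma \ref{lem:init}, $V$ is admissible except with probability $p/4$. Condition on such a $V$. Apply Lemma \ref{lem:stable}, and apply Lemma \ref{lem:core} with $t=T$ and $p'=p/8$. Except with probability $3p/4$, both \eqref{eq:crude} and \eqref{eq:core} hold at $t=T$.

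Since $T\ge t_0$, we have $w_T\le2T$ and $\sum_{t\le T}w_t\ge w_T^2/4$. By convexity and \eqref{eq:chain}, $h(\bar X)\le4U_T/w_T^2$. So \eqref{eq:crude} gives $h(\bar X)\le4\zeta\delta\le\delta^2/(64\beta)$, and Lemma \ref{lem:output} applies. Together with \eqref{eq:core}, it gives
\[
h(\widetilde X)\le\frac{12\,\big(\delta t_0^2q_1+C\mE_T(p/8)\big)}{T^2}.
\]
We have $\delta t_0^2q_1\le\delta T\le4G^2T/\delta$ and $t_0\log(eT)\le t_0^2\le T$. Substituting the two expressions for $\mE_T$ proves the two theorems.
\end{proof}

\begin{corollary}
If Assumption \ref{ass:gap} holds with $r=1$, then under \eqref{eq:N} the method returns a rank-one matrix with error $O(G^2\log(1/p)/(\delta N))$, with probability at least $1-p$. No growth condition is needed.
\end{corollary}

\begin{proof}
Here $X^*=uu^\top$ and $D^*\succeq\delta(I-uu^\top)$. For $X\in\mS_n$, \eqref{eq:chain} gives
\[
\|X-X^*\|_F^2\le2(1-u^\top Xu)\le2h(X)/\delta .
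\]
So Assumption \ref{ass:qg} holds, and Theorem \ref{thm:fast} applies.
\end{proof}

\begin{remark}
The method needs valid values of $r,\delta,\beta,G,\sigma$, but neither the rank of $X^*$ nor its eigenvalues. Any underestimate of the gap is valid, and it leaves the leading term of Theorem \ref{thm:main} unchanged. With exact gradients ($\sigma=0$), the theorem gives the $O(1/N)$ rate of the deterministic result in \cite{GK}, from a cold start.
\end{remark}

\begin{remark}
To minimize $F(A)$ over rectangular matrices with $\|A\|_*\le1$, use the standard embedding $f(X)=F(2X_{12})$, where $X_{12}$ is the off-diagonal block of $X$. The constants $\beta,G,\sigma$ are preserved. Assumption \ref{ass:gap} becomes a gap between the first and the $(r+1)$-st singular values of the optimal gradient. Thus Theorem \ref{thm:main} also covers the nuclear norm ball.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

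The following bounds place no restriction on memory or computation. They hold under strict complementarity in the exact sense of \cite{GK}.

\begin{theorem}\label{thm:lower}
Let $2\le r<n$, $0<\sigma\le G$, $\delta\le\min\{\beta,G/4\}$ and $N\ge r^3G^2/\delta^2$. For every algorithm that uses $N$ samples, there are $\beta$-smooth convex instances satisfying \eqref{eq:oracle} and Assumption \ref{ass:gap}, with $\rank(X^*)=r$, as follows.
\begin{enumerate}
\item On the first, the error is at least $\frac\sigma{23}\sqrt{\log r/N}$ with probability at least $1/7$.
\item The second also satisfies Assumption \ref{ass:qg}, and on it the error is at least $r\sigma^2/(576\,\delta N)$ with probability at least $1/7$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I_r$ be the projector onto the first $r$ coordinates and $I_r^\perp=I-I_r$. For $0<\mu\le\delta$ and a rank-$r$ matrix $S\in\mS_n$ supported on these coordinates, put
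\[
f_S(X)=\frac\mu2\|X-S\|_F^2+\delta\ip{I_r^\perp}{X}.
\]
This function is $\beta$-smooth. Its minimizer is $S$, and $\nabla f_S(S)=\delta I_r^\perp$. The oracle returns
\[
\mu(X-S_0)+\delta I_r^\perp-\frac\sigma2\,\Xi ,
\]
where $0\preceq S_0\preceq I$ is known, $\|\Xi\|_2\le1$, and $\frac\sigma2\E\Xi=\mu(S-S_0)$. Then \eqref{eq:oracle} holds. The algorithm learns only $N$ independent copies of $\Xi$.

\emph{Part 1.} Let $\theta=\sqrt{\log r/(2N)}\le\delta/G$, $\mu=\theta\sigma$ and $S_0=I_r/(2r)$. For $j\le r$, let $S_j$ be $S_0$ with $1/2$ added to its $j$-th diagonal entry. Let $\Xi$ be diagonal, with independent signs in the first $r$ positions and zeros elsewhere. The sign in position $j$ has mean $\theta$, and the others have mean zero.

The $S_j$ are at mutual Frobenius distance $1/\sqrt2$. So the events $\mathcal A_j$ that the output has error less than $\mu/16$ for $f_{S_j}$ are disjoint. Let $\mathcal L_j$ be the likelihood ratio of the $N$ samples with respect to the law $\Pr_0$ of unbiased signs. Then $\E_0\mathcal L_j^2=(1+\theta^2)^N\le\sqrt r$. By the Cauchy--Schwarz inequality,
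\[
\frac1r\sum_j\Pr\nolimits_j(\mathcal A_j)\le\frac1r\Big(\sum_j\E_0\mathcal L_j^2\Big)^{1/2}\Big(\sum_j\Pr\nolimits_0(\mathcal A_j)\Big)^{1/2}\le r^{-1/4}<\frac67 .
\]
Since $\mu/16\ge\frac\sigma{23}\sqrt{\log r/N}$, the claim follows.

\emph{Part 2.} We use Assouad's method. Let $\mu=\delta$, $S_0=I_r/r$ and $m=\lfloor r/2\rfloor$. Put $b=\sqrt{m/(6N)}\le\delta/(Gr)$ and $a=\sigma b/(2m\delta)$. For $\omega\in\{\pm1\}^{m\times m}$, let $S_\omega-S_0$ have the entry $a\omega_{ij}$ in positions $(i,m+j)$ and $(m+j,i)$, and zeros elsewhere. Its norm is at most $am\le1/(2r)$, so $S_\omega\in\mS_n$ has rank $r$.

To draw $\Xi$, choose a uniformly random cyclic shift $\pi$ of $\{1,\dots,m\}$. For each $i$, place an independent sign of mean $b\omega_{i\pi(i)}$ in positions $(i,m+\pi(i))$ and $(m+\pi(i),i)$. Then $\|\Xi\|_2=1$, and $\Xi$ has the required mean.

If $\omega$ and $\omega'$ differ in one entry, the Kullback--Leibler divergence between the laws of the $N$ samples is
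\[
\frac Nm\,b\log\frac{1+b}{1-b}\le\frac{3Nb^2}m=\frac12 .
\]
By Pinsker's inequality their total variation distance is at most $1/2$. Draw $\omega$ uniformly, and let $H$ count the pairs $(i,j)$ for which the sign of the output in position $(i,m+j)$ differs from $\omega_{ij}$. Then $\E H\ge m^2/4$. Since $H\le m^2$, we get $\Pr(H\ge m^2/8)\ge1/7$. On this event the error is at least
\[
\delta a^2H\ge\frac{\sigma^2m}{192\,\delta N}\ge\frac{r\sigma^2}{576\,\delta N}.\qedhere
\]
\end{proof}

\appendix
\section{A Single-Pass Eigenvector Routine}

We prove Lemma \ref{lem:oja}, following the approach of \cite{AL}.

\begin{proof}
Let $A$ and $A_1,\dots,A_m$ be the compressions to $\mathcal U$ of $\nabla f(X)$ and of $m$ independent samples. Let $\lambda$ be the least eigenvalue of $A$, with unit eigenvector $z$. Put $\eta=1/(10G\sqrt m)$. Draw a standard Gaussian vector $y_0$ in $\mathcal U$, and set
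\[
y_t=(I-\eta A_t)y_{t-1},\qquad x_t=y_{t-1}/\|y_{t-1}\| .
\]
Write $y_m=My_0$. By independence,
\[
\E z^\top Mz=(1-\eta\lambda)^m,\qquad \E\|Mz\|^2\le\big((1-\eta\lambda)^2+\eta^2G^2\big)^m\le1.013\,(1-\eta\lambda)^{2m}.
\]
Consider the following four events.
\begin{itemize}
\item $z^\top Mz\ge\frac12(1-\eta\lambda)^m$. By Chebyshev's inequality, this fails with probability at most $0.052$.
\item $|z^\top My_0|\ge\frac1{10}\|M^\top z\|$. As $y_0$ is Gaussian and independent of $M$, this fails with probability at most $0.08$.
\item $\|y_0\|^2\le20n$. This fails with probability at most $0.05$.
\item $\sum_tx_t^\top(A-A_t)x_t\le4G\sqrt m$. The sum is a martingale of variance at most $G^2m$, so this fails with probability at most $1/16$.
\end{itemize}
All four hold with probability at least $3/4$. In that case
\[
\frac{(1-\eta\lambda)^{2m}}{8000n}\le\frac{\|y_m\|^2}{\|y_0\|^2}\le\exp\Big(-2\eta\sum_tx_t^\top A_tx_t+\eta^2G^2m\Big).
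\]
Taking logarithms and using $\log(1-\eta\lambda)\ge-\eta\lambda-\eta^2G^2$, we obtain
\[
\sum_t(x_t^\top Ax_t-\lambda)=O(G\sqrt m\log2n).
\]
The summands are non-negative. So for a suitable $m=O((G/\rho)^2\log^22n)$, an iterate $x_t$ with a uniformly random index satisfies $x_t^\top Ax_t\le\lambda+\rho/2$ with probability at least $3/8$.

Repeat the procedure $O(\log(1/p'))$ times. Estimate the Rayleigh quotient of each candidate to accuracy $\rho/4$ from $O((G/\rho)^2\log(1/p'))$ fresh samples, and retain the best candidate so far. By Hoeffding's inequality and a union bound, the final vector has error at most $\rho$ with probability at least $1-p'$.
\end{proof}

\end{document}
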